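# Fundamental Limits of Lazy Online Convex Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

A lazy learner plays $T$ rounds of online convex optimization in $\mathbb R^d$ against an oblivious adversary, and may change its decision only $S$ times in expectation. The best known bounds on the regret caused by this restriction are $\Omega(T/S)$ and $\widetilde O(\sqrt d\,T/S)$, which leave open whether the dimension matters at all. We show that the minimax regret for Lipschitz convex losses is
$$\Theta\Big(\sqrt T+\frac TS\sqrt{\min\{d,S\}}\Big)$$
for all $T,S,d$, with universal constants. For strongly convex losses it is $\Theta(\log T+T\min\{d,S\}/S^2)$. The lower bounds adapt the balls-into-bins method that Bhattacharjee, Banerjee and Sinha developed for online caching. The upper bounds use a new cascade of tilted Gaussian perturbations. We also show that the dimension disappears on the Euclidean ball when the losses are linear or smooth, and determine those rates up to a constant and a squared logarithm, respectively.

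## 1. Introduction and Related work

Changing a decision often has a fixed cost, however small the change: a model must be redeployed, or a system restarted. It is then natural to limit the number of rounds in which an online learner moves.

For finitely many actions, this problem is well understood. Kalai and Vempala [2] and Geulen, Vöcking and Winkler [3] gave policies that rarely switch, and Altschuler and Talwar [4] determined the trade-off between regret and switches. For convex losses and an *adaptive* adversary, Chen, Yu, Lawrence and Karbasi [5] showed that the minimax regret with $S$ switches is $\Theta(T/\sqrt S)$ in every dimension.

Against an *oblivious* adversary, randomization helps [6]. Sherman and Koren [7] formulated this setting as *lazy online convex optimization*. They proved a lower bound of $\Omega(T/S)$ and an upper bound that matches it apart from a polynomial factor in $d$. For strongly convex losses they obtained the rate $\widetilde O(T/S^2)$, again with a dimension-dependent factor. Agarwal, Kale, Singh and Thakurta [8, 9] improved the upper bounds, reaching $\widetilde O(\sqrt T+\sqrt d\,T/S)$ without smoothness. Recent work still refers to this upper bound [10] and relies on the one-dimensional lower bound [11]. We know of no lower bound that grows with $d$, and of none that matches $T/S^2$ for strongly convex losses.

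This leaves two questions.

**Question 1.** Must a lazy learner pay for the dimension, and exactly how much?

**Question 2.** Which properties of the losses reduce this price?

Our starting point is the caching paper of Bhattacharjee, Banerjee and Sinha [1]. There, requests are balls thrown into bins, the bins are paired, and the best fixed cache profits from the imbalance within every pair. Each request concerns only one pair. We observe that this asymmetry defeats a lazy learner: the comparator profits from all pairs, whereas a switch can exploit only the current ball.

**Our contributions:**

**(1) Lower bound for convex losses.** Theorem 1 shows that the factor $\sqrt{\min\{d,S\}}$ is necessary. For $d\ge S$, oblivious adversaries are therefore as strong as adaptive ones.

**(2) A matching policy.** Theorem 2 attains this bound up to a universal constant, removing the logarithmic loss in [9]. It does so even if the budget must hold with probability one.

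**(3) Dimension-free policies on the ball.** For $\beta$-smooth losses, Theorems 4 and 6 show that the price is $\min\{\sqrt d,\sqrt S,1+\beta\}$, up to a factor $\log^2(2S)$. For linear losses it is a constant (Theorem 3).

**(4) Strongly convex losses.** Theorems 5 and 7 determine the minimax regret up to a universal constant.

## 2. Convex Losses

### 2.1 System Model

Fix integers $d\ge1$ and $1\le S\le T$. All norms are Euclidean, and $\mathbb B$ is the unit ball of $\mathbb R^d$. The decision set $\mathcal K\subseteq\mathbb B$ is compact and convex, and $\Pi$ denotes projection onto it.

Before play, the adversary fixes convex $1$-Lipschitz functions $f_1,\dots,f_T:\mathcal K\to\mathbb R$. In round $t$, a possibly randomized policy chooses $x_t\in\mathcal K$ and then observes $f_t$. Its number of switches is
$$N_T=\#\{t<T:x_{t+1}\ne x_t\}.$$
The policy is *$S$-lazy* if $\mathbb EN_T\le S$ on every loss sequence.

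### 2.2 Regret

The regret of a policy $\pi$ on a class of losses is
$$R_T^\pi=\sup_{f_1,\dots,f_T}\Big(\mathbb E\sum_{t=1}^Tf_t(x_t)-\min_{u\in\mathcal K}\sum_{t=1}^Tf_t(u)\Big).$$
The minimax regret is its infimum over $S$-lazy policies. For radius $D$ and Lipschitz constant $G$, the bounds of Theorems 1 and 2 are multiplied by $GD$.

### 2.3 Regret lower bounds: preliminaries

To bound $R_T^\pi$ from below, it suffices to bound the expected regret on a random loss sequence. Following [1], we generate the sequence by throwing balls into $2k$ bins, grouped into $k$ pairs.

> **Lemma 1 (Total imbalance of the pairs).** Throw $m\ge k$ balls independently and uniformly into the bins $(i,\xi)\in[k]\times\{\pm1\}$. Let $Z_i$ be the load of $(i,+1)$ minus the load of $(i,-1)$. Then $\mathbb E\sum_{i}|Z_i|\ge\frac12\sqrt{km}$.

This is a variant of the occupancy lemma of [1], with a weaker constant and no lower-order terms.

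### 2.4 Lower bound in arbitrary dimension

> **Theorem 1 (Lower bound for convex losses).** Let $k=\min\{d,S\}$. On $\mathcal K=\mathbb B$, every $S$-lazy policy satisfies
> $$R_T^\pi\ge\max\Big\{\frac{\sqrt T}2,\ \frac{\sqrt k\,T}{72S}\Big\}.$$
> The same bound holds for linear losses on the cube $[-k^{-1/2},k^{-1/2}]^k\times\{0\}^{d-k}$.

*Proof outline:* Each of $m$ balls selects a signed coordinate, which is rewarded for $b\approx T/m$ consecutive rounds. The reward per round is capped at $k^{-1/2}$. By Lemma 1 the comparator gains about $b\sqrt m$, while a switch gains at most about $b/\sqrt k$. We take $m$ of order $S^2/k$. See Section 5.2.

*Comparison with earlier lower bounds:* Repeating a random loss over a block is a standard device in switching problems [4]. The extra factor $\sqrt k$ comes from combining it with the one-hot requests of [1] and capping the reward. Theorem 3 below shows that the cap is essential.

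### 2.5 Achievability

We describe the policy for $G$-Lipschitz losses. Extend each loss to $\mathbb R^d$ by
$$\tilde f(y)=\min_{x\in\mathcal K}\{f(x)+G\|y-x\|\}+G\operatorname{dist}(y,\mathcal K).$$
The first term is a convex $G$-Lipschitz extension of $f$. Hence $\tilde f$ is convex and $2G$-Lipschitz, equals $f$ on $\mathcal K$, and satisfies $f(\Pi y)\le\tilde f(y)$.

The parameters are an anchor $a\in\mathbb R^d$ and numbers $\lambda,\gamma>0$. Put
$$\sigma_j=\frac{3G}{\lambda\gamma}\,4^{-j},\qquad\theta_j=\frac{2^j}{\lambda\sigma_0^2},$$
and choose an integer $J\ge0$ with $2\sigma_J\sqrt d\le G/\lambda$. For a convex Lipschitz function $F$ on $\mathbb R^d$, define
$$U_{J+1}=F,\qquad U_j(y)=-\frac1{\theta_j}\log\mathbb E\,e^{-\theta_jU_{j+1}(y+\sigma_jZ)}\quad(0\le j\le J),$$
where $Z\sim\mathcal N(0,I)$. Let $\varphi_\sigma$ be the density of $\mathcal N(0,\sigma^2I)$. The *cascade of $F$* is the Markov chain with $Y_0=a$ and transition densities
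$$P_j(y,y')=\varphi_{\sigma_j}(y'-y)\,e^{-\theta_j(U_{j+1}(y')-U_j(y))}.\tag{1}$$
Write $p_F$ for the joint density of $Y=(Y_1,\dots,Y_{J+1})$.

**Algorithm 1 (Gaussian cascade).** Let $p_t=p_{\tilde f_1+\dots+\tilde f_{t-1}}$, and draw $Y\sim p_1$. In round $t$:

1. Play $x_t=\Pi Y_{J+1}$ and observe $f_t$.
2. With probability $\rho_t=(1-p_{t+1}(Y)/p_t(Y))_+$, redraw $Y$ from the density proportional to $(p_{t+1}-p_t)_+$. Otherwise keep $Y$.

Step 2 is the usual maximal coupling, so $Y\sim p_t$ in round $t$.

> **Lemma 2 (Guarantees of the cascade).** Over $n$ rounds, for every $u\in\mathcal K$,
> $$\sum_{t=1}^n\big(\mathbb Ef_t(x_t)-f_t(u)\big)\le\frac\lambda2\|u-a\|^2+\frac{G^2}\lambda\Big(\frac{72d}{\gamma^2}+4n\Big).$$
> Moreover, in every round,
> $$\mathbb E\rho_t^2\le\gamma^2,\qquad\mathbb E\|x_t-\mathbb Ex_t\|^2\le\frac{10dG^2}{\lambda^2\gamma^2}.$$

A single level of the cascade is essentially the regularized Gibbs distribution used in [9]. It pays the same amount for each halving of the distance to the comparator, which produces a logarithm. In the cascade, level $j$ costs $O(d/\theta_j)$ in regret and $O(G\theta_j\sigma_j)$ in switching probability, and both sequences are summable.

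Scale-dependent learning rates come from chaining [13], and multilevel Gibbs distributions appear in [14]. The recursion for $U_j$ also has the form of the Parisi recursion for spin glasses. What we add is the switching analysis, which rests on every level being strongly log-concave and preserving Lipschitz constants.

> **Theorem 2 (Achievability for convex losses).** For every $\mathcal K\subseteq\mathbb B$, there is an $S$-lazy policy with
> $$R_T^\pi\le3\sqrt T+12\,\frac TS\sqrt{\min\{d,S\}}.$$
> With $88$ in place of $12$, one can ensure that $N_T\le S$ always.

Theorems 1 and 2 answer Question 1. They also determine the rate when switches are charged for rather than budgeted.

> **Corollary 1 (Unit switching cost).** On $\mathbb B$, the minimax expected value of regret plus $N_T$ is $\Theta(\min\{d^{1/4}\sqrt T,\ T^{2/3}\})$.

Thus the exponent $2/3$, known for bandits with switching costs [12], also arises under full information in high dimension.

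## 3. Losses with Additional Structure

### 3.1 System Model

We consider three subclasses of the convex $1$-Lipschitz losses:

- Linear losses on $\mathbb B$.
- *$\beta$-smooth* losses on $\mathbb B$, whose gradients are $\beta$-Lipschitz.
- *Strongly convex* losses on any compact convex $\mathcal K$, for which $f(x)-\frac12\|x\|^2$ is convex.

In the last class, $\mathcal K$ necessarily has diameter at most $2$, because slopes along a segment lie in $[-1,1]$ and increase at rate at least $1$. For $G$-Lipschitz, $\alpha$-strongly convex losses, the bounds are multiplied by $G^2/\alpha$.

### 3.2 Achievability

> **Theorem 3 (Achievability for linear losses).** In every dimension, there is an $S$-lazy policy on $\mathbb B$ with $R_T^\pi\le\frac32\sqrt T+3T/S$.

*Proof outline:* Only the mean decision matters. The policy reproduces a slowly moving mean by making rare, long jumps, and we check that these jumps stay in the ball. See Section 5.5.

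For smooth losses, long jumps incur a quadratic penalty. The next policy pays for this penalty by betting that recent gradients will persist. Its parameters are integers $b,J\ge1$ and a number $\lambda>0$. Time is divided into frames of length $M=2^Jb$.

**Algorithm 2 (Paired intervals).** Start with $L=0$. In each frame:

1. Set $\eta=1/\max\{\lambda,\|L\|+3M\}$, $z=-\eta L$ and $c_j=\eta(1+1/J)^{J-1-j}$. For an interval $I$ in the frame, write $G_I=\sum_{t\in I}\nabla f_t(z)$.
2. Select level $j\in\{0,\dots,J-1\}$ with probability $2^{j-J}$. With the remaining probability, play $z$ throughout the frame.
3. If level $j$ is selected, cut the frame into consecutive pairs $(I,I')$ of intervals of length $2^jb$. Play $z$ on $I$ and $z-2^{J-j}c_jG_I$ on $I'$.
4. Add all the gradients $\nabla f_t(z)$ of the frame to $L$.

Selecting one level at random and reweighting it is the device of randomized multilevel estimation [15]. The policy needs one gradient and $O(d)$ arithmetic operations per round.

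> **Theorem 4 (Achievability for smooth losses).** With suitable parameters, Algorithm 2 is $S$-lazy and, in every dimension,
> $$R_T^\pi=O\Big(\sqrt T+(1+\beta)\frac TS\log^2(2S)\Big).$$

> **Theorem 5 (Achievability for strongly convex losses).** For every $\mathcal K$, there is an $S$-lazy policy with
> $$R_T^\pi=O\Big(\log(2T)+\frac T{S^2}\min\{d,S\}\Big).$$

*Proof outline:* We restart the convex policy on doubling epochs, in the manner of Hazan and Kale [16]. Each anchor is the average of the mean decisions in the preceding epoch, and strong convexity pays for the anchor term in Lemma 2. See Section 5.7.

### 3.3 Converse

> **Theorem 6 (Lower bound for smooth losses).** For every $\beta\ge0$, every $S$-lazy policy on $\mathbb B$ satisfies
> $$R_T^\pi\ge\max\Big\{\frac{\sqrt T}2,\ \frac T{144S}\min\{\sqrt d,\sqrt S,1+\beta\}\Big\}.$$
> For $\beta=0$, linear losses suffice.

> **Theorem 7 (Lower bound for strongly convex losses).** On $\mathcal K=\frac12\mathbb B$, every $S$-lazy policy satisfies
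> $$R_T^\pi=\Omega\Big(\log(2T)+\frac T{S^2}\min\{d,S\}\Big).$$

*Proof outline:* Both proofs reuse the instance of Theorem 1. The first rounds off the cap. The second shrinks the cube and adds a quadratic.

*Tightness:* Together, the results give the following minimax rates.

| Losses | Minimax regret | Remaining gap |
|---|---|---|
| Convex | $\sqrt T+\frac TS\sqrt{\min\{d,S\}}$ | constant |
| Strongly convex | $\log(2T)+\frac T{S^2}\min\{d,S\}$ | constant |
| Linear, on $\mathbb B$ | $\sqrt T+\frac TS$ | constant |
| $\beta$-smooth, on $\mathbb B$ | $\sqrt T+\frac TS\min\{\sqrt d,\sqrt S,1+\beta\}$ | $O(\log^2(2S))$ |

## 4. Conclusion and future work

The minimax regret of lazy online convex optimization is now known up to universal constants, for convex and for strongly convex losses. Three questions remain.

1. We have not shown that Algorithm 1 can be implemented in polynomial time. Can its exact rate be attained efficiently?
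2. Are the logarithms in Theorem 4 necessary?
3. Theorems 3–5 control the expected number of switches. Do the same rates hold under a hard cap, as in Theorem 2?

## 5. Proof of the results

We use three published facts.

**(F1)** [17] Projected subgradient descent from $a\in\mathcal K$ with step $1/\lambda$ has regret at most $\frac\lambda2\|u-a\|^2+\frac1{2\lambda}\sum\|g\|^2$ against $u\in\mathcal K$, where the sum is over the subgradients used. Apply it to $n$ convex $G$-Lipschitz losses, summed over blocks of length $b$. It then makes at most $n/b$ switches and has regret at most $\frac\lambda2\|u-a\|^2+\frac{G^2nb}{2\lambda}$.

**(F2)** [18] The convolution of two log-concave functions is log-concave.

**(F3)** [19] If a probability density is proportional to $e^{-V}$ and $V(y)-\|y\|^2/(2\sigma^2)$ is convex, then every $\ell$-Lipschitz function has variance at most $\sigma^2\ell^2$ under it.

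### 5.1 Proof of Lemma 1

Let $n=m/k\ge1$. Each $Z_i$ is a sum of $m$ independent symmetric $\{0,\pm1\}$-valued variables with second moment $1/k$. Hence $\mathbb EZ_i^2=n$ and $\mathbb EZ_i^4\le n+3n^2\le4n^2$. By Hölder's inequality,
$$\mathbb E|Z_i|\ge\frac{(\mathbb EZ_i^2)^{3/2}}{(\mathbb EZ_i^4)^{1/2}}\ge\frac{\sqrt n}2.$$
Summing over $i$ proves the claim. ∎

### 5.2 Proofs of Theorems 1, 6 and 7

*A common construction.* Let $k\le d$ and $0<w\le W$, and put $r=w\sqrt k$. Suppose that $\mathcal K$ contains the cube $Q=[-w,w]^k\times\{0\}^{d-k}$. Let $\phi$ satisfy
$$\phi(v)=-v\ \text{ for }|v|\le w,\qquad\phi(v)\ge-\min\{v,W\}\ \text{ for }v=\pm x_i,\ x\in\mathcal K.\tag{2}$$

Take integers $m\ge k$ and $b\ge1$ with $mb\le T$, and throw $m$ balls as in Lemma 1. If ball $l$ lands in $(i,\xi)$, the loss in each of the $b$ rounds of block $l$ is $\phi(\xi x_i)$. Any remaining losses are zero.

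The point of $Q$ with coordinates $w\operatorname{sign}(Z_i)$ has total loss $-bw\sum_i|Z_i|$. By Lemma 1, this has expectation at most $-br\sqrt m/2$.

Let $\chi$ denote clipping to $[-W,W]$. By (2), the policy's loss in round $t$ of a block is at least $-\xi\chi(x_{t,i})$. Let $s$ be the first round of the block. If there is no switch inside the block, the policy loses at least $-b\xi\chi(x_{s,i})$ there. This has mean zero, since $x_s$ is independent of $(i,\xi)$. If there is a switch inside the block, this lower bound decreases by at most $2W(b-1)$. Therefore every policy satisfies
$$\Delta:=\mathbb E\Big[\sum_tf_t(x_t)-\min_{u\in Q}\sum_tf_t(u)\Big]\ge\frac{br\sqrt m}2-2W(b-1)\,\mathbb EN_T.\tag{3}$$

Now let $k=\min\{d,S\}$ and let the policy be $S$-lazy. We claim that some choice of $m,b$ gives
$$\Delta\ge\max\Big\{\frac{r\sqrt T}2,\ \frac{r^2T}{72WS}\Big\}.\tag{4}$$
The choice $m=T$, $b=1$ gives the first term. For the second, put $m=\lceil64W^2S^2/r^2\rceil$. Since $WS/r\ge S/\sqrt k\ge\sqrt k$, we have $m\ge k$ and $8WS\le r\sqrt m\le9WS$.

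If $m\le T$, take $b=\lfloor T/m\rfloor\ge T/(2m)$. Then (3) gives
$$\Delta\ge\frac{br\sqrt m}4\ge\frac{rT}{8\sqrt m}\ge\frac{r^2T}{72WS}.$$
If $m>T$, then $r\sqrt T<8WS$, so the first term of (4) exceeds the second. This proves (4).

*Theorem 1.* Take $w=W=k^{-1/2}$, so that $r=1$. Use $\phi(v)=-\min\{v,w\}$ on the ball and $\phi(v)=-v$ on the cube. Both satisfy (2), and (4) is the stated bound. ∎

*Theorem 6.* Take $w=k^{-1/2}$, and define $\phi$ by $\phi(0)=0$ and
$$\phi'(v)=\min\{0,-1+\beta(v-w)_+\}.$$
This function is convex, $1$-Lipschitz and $\beta$-smooth. It satisfies $\phi(v)\ge-v$ and $\phi(v)\ge-w-1/(2\beta)$. Since $|x_i|\le1$ on $\mathbb B$, condition (2) holds with $W=\min\{1,w+1/(2\beta)\}$, where $W=1$ if $\beta=0$. Finally,
$$1/W\ge\max\big\{1,\tfrac12\min\{\sqrt k,2\beta\}\big\}\ge\tfrac12\min\{\sqrt k,1+\beta\}.$$
Substituting into (4) completes the proof. ∎

*Theorem 7.* Take $w=W=1/(144S)$ and $\phi(v)=-\min\{v,w\}$. Then $Q\subseteq\frac12\mathbb B$, and (4) gives $\Delta\ge2r^2T$. Replace every loss $f_t$ by $\frac12f_t(x)+\frac12\|x\|^2$, which is strongly convex and $1$-Lipschitz on $\frac12\mathbb B$. The quadratic is nonnegative everywhere and at most $r^2/2$ on $Q$. The regret is thus at least
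$$\frac\Delta2-\frac{r^2T}2\ge\frac{kT}{2\cdot144^2S^2}.$$

The logarithmic term is classical. Draw $q$ uniformly from $[0,1]$ and then independent $z_t\sim\mathrm{Bernoulli}(q)$. Let $f_t(x)=\frac12\|x-(z_t-\frac12)e_1\|^2$ and $u=(q-\frac12)e_1$. After $t-1$ samples, the mean posterior variance of $q$ is $1/(6(t+1))$. Hence
$$\mathbb E[f_t(x_t)-f_t(u)]=\tfrac12\mathbb E\|x_t-u\|^2\ge\frac1{12(t+1)}.$$
Summing over $t$ gives $\Omega(\log(2T))$. The larger of the two bounds proves the theorem. ∎

### 5.3 Proof of Lemma 2

By induction and (F2), each $U_j$ is convex and has Lipschitz constant at most that of $F$. The integrands below therefore grow at most exponentially against Gaussian densities, which justifies differentiation under the integral sign. We will use
$$\theta_j\sigma_j=\frac{\gamma}{3G}\,2^{-j},\qquad\theta_j\sigma_j^2=\frac{8^{-j}}\lambda.$$

*Step 1: the levels preserve Lipschitz constants.* By (1), fact (F3) applies to $P_j(y,\cdot)$ with $\sigma=\sigma_j$. Let $h$ be $\ell$-Lipschitz and let $Y'\sim P_j(y,\cdot)$. For every unit vector $e$, Cauchy–Schwarz gives
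$$\langle e,\nabla(P_jh)(y)\rangle=\sigma_j^{-2}\operatorname{Cov}\big(h(Y'),\langle e,Y'\rangle\big)\le\ell.$$
So the functions $h_{J+1}=h$ and $h_j=P_jh_{j+1}$ are all $\ell$-Lipschitz. The variables $D_j=h_{j+1}(Y_{j+1})-h_j(Y_j)$ are martingale differences, and (F3) yields
$$\sum_{j=0}^JD_j=h(Y_{J+1})-\mathbb Eh(Y_{J+1}),\qquad\mathbb ED_j^2\le\sigma_j^2\ell^2.\tag{5}$$
Applying this to each coordinate of $\Pi$ proves the variance bound:
$$\mathbb E\|x_t-\mathbb Ex_t\|^2\le d\sum_j\sigma_j^2\le\frac{16}{15}\cdot\frac{9dG^2}{\lambda^2\gamma^2}\le\frac{10dG^2}{\lambda^2\gamma^2}.$$

*Step 2: switching.* Fix $t$. For $s\in[0,1]$, consider the cascade of $\sum_{\tau<t}\tilde f_\tau+s\tilde f_t$, with potentials $U_j^s$, density $p^s$ and expectation $\mathbb E_s$. Define $h_j,D_j$ for this cascade with $h=\tilde f_t$ and $\ell=2G$.

Differentiating the recursion gives $\partial_sU_j^s=P_j\,\partial_sU_{j+1}^s$, so $\partial_sU_j^s=h_j$. By (1),
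$$\partial_s\log p^s(Y)=-\sum_j\theta_jD_j.\tag{6}$$
Orthogonality and (5) give
$$\mathbb E_s(\partial_s\log p^s)^2\le4G^2\sum_j\theta_j^2\sigma_j^2\le\tfrac{16}{27}\gamma^2.$$
Hence $\|\partial_s\sqrt{p^s}\|_{L^2}\le\gamma/2$, and so $\|\sqrt{p_{t+1}}-\sqrt{p_t}\|_{L^2}\le\gamma/2$. Since $(1-v^2)_+\le2|1-v|$ for $v\ge0$,
$$\mathbb E\rho_t^2\le4\,\|\sqrt{p_{t+1}}-\sqrt{p_t}\|_{L^2}^2\le\gamma^2.$$

*Step 3: the loss of the policy.* Let $\psi(s)=U_0^s(a)$. Then $\psi'(s)=\mathbb E_s\tilde f_t(Y_{J+1})$. By (5) and (6),
$$\psi''(s)=-\sum_j\theta_j\,\mathbb E_sD_j^2\ge-\frac{32G^2}{7\lambda}.$$
Taylor's formula gives
$$\mathbb Ef_t(x_t)\le\psi'(0)\le\psi(1)-\psi(0)+\frac{3G^2}\lambda.$$
These differences telescope over $t$, and $U_0=0$ when $F=0$. Thus, for the potentials of $F=\sum_{t\le n}\tilde f_t$,
$$\sum_t\mathbb Ef_t(x_t)\le U_0(a)+\frac{3nG^2}\lambda.\tag{7}$$

*Step 4: the comparator.* In the definition of $U_j(y)$, change the measure from $\mathcal N(y,\sigma_j^2I)$ to $\mathcal N(u,\sigma_j^2I)$ and apply Jensen's inequality. This gives
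$$U_j(y)\le\mathbb EU_{j+1}(u+\sigma_jZ)+\frac{\|u-y\|^2}{2\theta_j\sigma_j^2}.$$
Use this with $y=a$ for $j=0$. For $j\ge1$, average it over $y\sim\mathcal N(u,\sigma_{j-1}^2I)$, so that the last term has mean $8d/\theta_j$. Chaining the inequalities yields
$$\begin{aligned}U_0(a)&\le\frac\lambda2\|u-a\|^2+8d\lambda\sigma_0^2+\mathbb EF(u+\sigma_JZ)\\&\le\frac\lambda2\|u-a\|^2+\frac{72dG^2}{\lambda\gamma^2}+F(u)+2Gn\sigma_J\sqrt d.\end{aligned}$$
The last term is at most $nG^2/\lambda$, and $F(u)=\sum_tf_t(u)$. Combining this with (7) proves the lemma. ∎

### 5.4 Proofs of Theorem 2 and Corollary 1

If $d>S$, use (F1) with $a=\Pi0$, $b=\lceil T/S\rceil$ and $\lambda=\sqrt{Tb}$. Since $\|u-a\|\le1$, the regret is at most $\sqrt{Tb}\le\sqrt2\,T/\sqrt S$. There are never more than $S$ switches.

If $d\le S$, run Algorithm 1 with $G=1$, $a=0$, $\gamma=S/T$ and $\lambda=(144d/\gamma^2+8T)^{1/2}$. By Lemma 2, $\mathbb EN_T\le\gamma T=S$ and
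$$R_T^\pi\le\lambda\le3\sqrt T+12\sqrt d\,T/S.$$

*The hard cap.* Use $\gamma=S/(4T)$ instead, with the corresponding $\lambda$. Divide time into frames of length $\lceil1/\gamma\rceil$, and draw a fresh independent $Y\sim p_t$ at the start of each frame. This preserves the marginal laws and forces at most $S/4$ switches.

Let $X_i$ count the other redraws in frame $i$. These variables are independent, and $\sum_i\mathbb EX_i\le S/4$. A frame has at most $1/\gamma$ internal transitions. Write $X_i$ as the sum of the $\rho_t$ over these transitions plus a martingale. The first part has $L^2$ norm at most $1$ by Lemma 2. The martingale has second moment at most $\sum\mathbb E\rho_t\le1$. Hence $\mathbb EX_i^2\le4$.

There are at most $S/4+1\le5S/4$ frames, so Chebyshev's inequality gives
$$\mathbb P\Big(\sum_iX_i>\frac{3S}4\Big)\le\frac{5S}{(S/2)^2}=\frac{20}S.$$
Freeze the decision after the $S$th switch. This changes the play with probability at most $20/S$, and then costs at most $2T$. The regret is at most $3\sqrt T+(48\sqrt d+40)T/S$. ∎

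*Corollary 1.* For the upper bound, apply Theorem 2 with $S=\lceil\min\{d^{1/4}\sqrt T,T^{2/3}\}\rceil$.

For the lower bound, apply (3) with $\phi(v)=-\min\{v,w\}$ and
$$k=\min\{d,\lfloor T^{2/3}\rfloor\},\quad w=W=k^{-1/2},\quad b=\lceil\sqrt k/2\rceil,\quad m=\lfloor T/b\rfloor.$$
Here $bk\le k^{3/2}\le T$, so $m\ge k$. Also $2W(b-1)\le1$. Therefore $\Delta+\mathbb EN_T\ge b\sqrt m/2\ge k^{1/4}\sqrt T/4$. ∎

### 5.5 Proof of Theorem 3

Write $f_t(x)=\langle g_t,x\rangle$. Put $\gamma=S/T$, $\lambda=\sqrt T+3/\gamma$, and
$$L_t=\sum_{\tau<t}g_\tau,\qquad\nu_t=\sqrt{\lambda^2+\|L_t\|^2},\qquad z_t=-L_t/\nu_t.$$
Start at $x_1=0$. After round $t$, independently with probability $\gamma$, move to
$$v_t=z_t+(z_{t+1}-z_t)/\gamma.$$
Then $\mathbb EN_T\le S$, and $\mathbb Ex_t=z_t$ by induction.

*Feasibility.* Consider the unit vectors $A_t=(\lambda,-L_t)/\nu_t\in\mathbb R^{d+1}$. They satisfy
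$$(\nu_{t+1}-\nu_t)^2+\nu_t\nu_{t+1}\|A_{t+1}-A_t\|^2=\|g_t\|^2\le1.$$
In particular, $|\nu_{t+1}-\nu_t|\le1$ and $\nu_t\le4\nu_{t+1}$. For $V=A_t+(A_{t+1}-A_t)/\gamma$, it follows that
$$\|V\|^2=1+(\gamma^{-2}-\gamma^{-1})\|A_{t+1}-A_t\|^2\le1+\frac4{\gamma^2\nu_t^2}.$$
The first coordinate of $V$ is
$$\frac\lambda{\nu_t}\Big(1+\frac{\nu_t-\nu_{t+1}}{\gamma\nu_{t+1}}\Big)\ge\frac{\gamma\lambda-1}{\gamma\nu_t}\ge\frac2{\gamma\nu_t}.$$
The other coordinates form $v_t$, so $\|v_t\|\le1$.

*Regret.* Concavity of the square root gives $\nu_{t+1}\le\nu_t-\langle g_t,z_t\rangle+1/(2\lambda)$. Summing and using $\nu_{T+1}\ge\|L_{T+1}\|$, we obtain
$$\sum_t\langle g_t,z_t\rangle+\|L_{T+1}\|\le\lambda+\frac T{2\lambda}\le\frac32\sqrt T+\frac{3T}S.$$
The left side is the expected regret. ∎

### 5.6 Proof of Theorem 4

*Parameters.* Let $b=\lceil T/S^2\rceil$, and let $J\ge1$ be the least integer with $2^Jb\ge(J+1)T/S$. Then $J=O(\log(2S))$. Minimality when $J\ge2$, and $b\le2T/S$ when $J=1$, give
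$$T/S\le M\le4JT/S.$$
Set $\lambda=\sqrt{bT}+3\beta MJ$. For $-1\le j\le J-1$ we have $c_j\le3\eta\le3/\lambda$, and hence $\beta Mc_j\le1/J$. For the analysis, pad the last frame with zero losses. The quantities $L,\eta,z,G_I$ do not depend on the random levels.

*Feasibility and switches.* Every offset from $z$ has norm at most $c_jM\le3\eta M$. Every decision therefore has norm at most $\eta(\|L\|+3M)\le1$.

There are at most $T/M$ switches between frames. Inside frames, level $j$ can switch only after multiples of $2^jb$. It thus contributes at most $2^{j-J}T/(2^jb)=T/M$ switches in expectation. Altogether, $\mathbb EN_T\le(J+1)T/M\le S$.

*One frame.* Let $g_t=\nabla f_t(z)$ and $v_t=x_t-z$. By convexity and smoothness,
$$f_t(x_t)-f_t(u)\le\langle g_t,z-u\rangle+\langle g_t,v_t\rangle+\tfrac\beta2\|v_t\|^2.\tag{8}$$
Let $E_j=\sum_I\|G_I\|^2$, summed over the partition of the frame into intervals of length $2^jb$. Then $E_J=\|\Gamma\|^2$, where $\Gamma$ is the total gradient of the frame. Summing over the pairs at level $j$ gives
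$$2\sum_{(I,I')}\langle G_I,G_{I'}\rangle=E_{j+1}-E_j.$$
Consequently, the last two terms of (8) have expected total at most
$$\begin{aligned}\sum_{j=0}^{J-1}\Big(-\frac{c_j}2(E_{j+1}-E_j)+\frac{\beta Mc_j^2}2E_j\Big)&\le\frac12\sum_{j=0}^{J-1}(c_{j-1}E_j-c_jE_{j+1})\\&\le\frac{3E_0}{2\lambda}-\frac\eta2\|\Gamma\|^2.\end{aligned}\tag{9}$$

Define
$$\Psi(L)=\int_0^{\|L\|}\frac{s\,ds}{\max\{\lambda,s+3M\}}.$$
As a function of $\|L\|^2$, it is concave with derivative $\eta/2$. Since $z=-\eta L$, this implies
$$\langle\Gamma,z\rangle\le\Psi(L)-\Psi(L+\Gamma)+\frac\eta2\|\Gamma\|^2.\tag{10}$$
The terms in $\|\Gamma\|^2$ cancel between (9) and (10).

*All frames.* By Cauchy–Schwarz, the values of $E_0$ sum to at most $bT$. Let $L$ now be the final gradient sum, so $\|L\|\le T$. By (8)–(10), the regret is at most
$$\|L\|-\Psi(L)+\frac{3bT}{2\lambda}.$$
Next,
$$1-\frac s{\max\{\lambda,s+3M\}}\le\mathbf 1\{s\le\lambda\}+\frac{3M}{s+3M}.$$
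Integrating this gives
$$R_T^\pi\le\lambda+3M\log\Big(1+\frac T{3M}\Big)+\frac{3bT}{2\lambda}\le\frac52\sqrt{bT}+\frac{12T}S\big(\beta J^2+J\log(1+S)\big).$$
The theorem follows because $\sqrt{bT}\le\sqrt T+T/S$. ∎

### 5.7 Proof of Theorem 5

If $S<20$, a constant decision has regret at most $2T=O(T/S^2)$. Assume $S\ge20$.

*Epochs.* Let $t_0=\lceil T/S^2\rceil$. Epoch $0$ consists of the first $t_0$ rounds, in which we play a fixed point. For $i\ge1$, let $n_i=2^{i-1}t_0$, and let epoch $i$ consist of the rounds $n_i<t\le\min\{2n_i,T\}$. The number $I$ of nonempty epochs with $i\ge1$ satisfies $I\le1+2\log_2S\le S/2$. Also,
$$\sum_{i=1}^I(n_i/T)^{1/2}\le\sum_{i=1}^I(n_i/T)^{1/3}\le5.$$

*Surrogate losses.* Let $\bar x_t=\mathbb Ex_t$ and
$$h_t(x)=f_t(x)-\tfrac12\|x-\bar x_t\|^2.$$
This function is convex and $3$-Lipschitz on $\mathcal K$. The mean $\bar x_t$ is determined by the earlier losses, so the sequence $(h_t)$ does not depend on the policy's coins. For $u\in\mathcal K$,
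$$\mathbb Ef_t(x_t)-f_t(u)=\mathbb Eh_t(x_t)-h_t(u)+\tfrac12\mathbb E\|x_t-\bar x_t\|^2-\tfrac12\|u-\bar x_t\|^2.\tag{11}$$
Let $C_i=\frac12\sum_{t\in\text{epoch }i}\|u-\bar x_t\|^2$. Since the diameter is at most $2$, epoch $0$ has regret at most $4t_0-C_0$.

In epoch $i\ge1$, run a policy for the losses $h_t$ with $G=3$ and $\lambda_i=n_i/2$. Its anchor $a_i$ is the average of $\bar x_t$ over epoch $i-1$. That epoch has at least $\lambda_i$ rounds, so Jensen's inequality gives
$$\frac{\lambda_i}2\|u-a_i\|^2\le C_{i-1}.$$

*Case $d\le S$.* Use Algorithm 1 with $\gamma_i=S_i/n_i$, where $S_i=\frac S{10}(n_i/T)^{1/3}$. The expected number of switches, including restarts, is at most $I+\sum_iS_i\le S$. By (11) and Lemma 2, epoch $i$ has regret at most
$$C_{i-1}-C_i+\frac{18}{n_i}\Big(\frac{72d}{\gamma_i^2}+4n_i\Big)+\frac{180d}{n_i\gamma_i^2}=C_{i-1}-C_i+72+\frac{1476\,d\,n_i}{S_i^2}.$$
The $C_i$ telescope, and $\sum_in_i/S_i^2\le500\,T/S^2$. The total regret is $O(\log(2T)+dT/S^2)$.

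*Case $d>S$.* Use (F1) with blocks of length $b_i=\lceil10\sqrt{n_iT}/S\rceil$. There are at most $I+\sum_in_i/b_i\le S$ switches. The policy is deterministic, so the variance term in (11) vanishes. Epoch $i$ has regret at most $C_{i-1}-C_i+9b_i$. The total is at most $4t_0+9I+450\,T/S=O(\log(2T)+T/S)$. ∎

## References

1. R. Bhattacharjee, S. Banerjee, A. Sinha. Fundamental limits of online network-caching. arXiv:2003.14085, 2020.
2. A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *J. Comput. Syst. Sci.*, 2005.
3. S. Geulen, B. Vöcking, M. Winkler. Regret minimization for online buffering problems using the weighted majority algorithm. COLT 2010.
4. J. Altschuler, K. Talwar. Online learning over a finite action set with limited switching. COLT 2018.
5. L. Chen, Q. Yu, H. Lawrence, A. Karbasi. Minimax regret of switching-constrained online convex optimization: no phase transition. NeurIPS 2020.
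6. O. Anava, E. Hazan, S. Mannor. Online learning for adversaries with memory: price of past mistakes. NeurIPS 2015.
7. U. Sherman, T. Koren. Lazy OCO: online convex optimization on a switching budget. COLT 2021; revised version, 2023.
8. N. Agarwal, S. Kale, K. Singh, A. Thakurta. Differentially private and lazy online convex optimization. COLT 2023.
9. N. Agarwal, S. Kale, K. Singh, A. Thakurta. Improved differentially private and lazy online convex optimization: lower regret without smoothness requirements. ICML 2024.
10. L. Zhang, L. He, W. Jiang, S. Lu. Revisiting smoothed online learning: competitive ratio, dynamic regret with switching cost, and best of both worlds. arXiv:2610.24370, 2026.
11. N. Mhaisen, G. Iosifidis. Dynamic regret in online convex optimization with indicator switching costs. arXiv:2609.30556, 2026.
12. O. Dekel, J. Ding, T. Koren, Y. Peres. Bandits with switching costs: $T^{2/3}$ regret. STOC 2014.
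13. P. Gaillard, S. Gerchinovitz. A chaining algorithm for online nonparametric regression. COLT 2015.
14. A. Asadi, E. Abbe. Chaining meets chain rule: multilevel entropic regularization and training of neural networks. *JMLR*, 2020.
15. C.-H. Rhee, P. Glynn. Unbiased estimation with square root convergence for SDE models. *Operations Research*, 2015.
16. E. Hazan, S. Kale. Beyond the regret minimization barrier: optimal algorithms for stochastic strongly-convex optimization. *JMLR*, 2014.
17. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
18. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)*, 1973.
19. H. Brascamp, E. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.*, 1976.
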